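# Ramsey's theorem for pairs does not imply the tree theorem for singletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patey proved that Ramsey's theorem for pairs ($\mathsf{RT}^2_2$), even together with weak König's lemma ($\mathsf{WKL}$), does not imply the tree theorem for pairs over $\mathsf{RCA}_0$. We show that $\mathsf{RT}^2_2$ does not even imply the tree theorem for singletons, which settles a question left open by Chong, Wang and Yang. The same holds for the pigeonhole principle on the rationals. The proof rests on a Ramsey theorem for finite games, obtained from a Borsuk–Ulam theorem. It does not cover $\mathsf{WKL}$. In the presence of $\mathsf{WKL}$, we strengthen Patey's theorem in another direction: there is an $\omega$-model in which a single computable stable coloring takes all of its infinitely many colors on every perfect subtree.

## 1. Introduction

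A partition theorem asserts that every coloring of a structure is constant on some large part of it. Ramsey's theorem asks for an infinite part, and the tree theorem asks for a copy of the full binary tree. Reverse mathematics compares such statements over the base theory $\mathsf{RCA}_0$, for which we refer to Simpson [16]. We show that the gap between these two theorems is so wide that Ramsey's theorem for pairs fails to prove the tree theorem in dimension one.

### 1.1. The tree theorem

Write $S\cong 2^{<\omega}$ if $S\subseteq 2^{<\omega}$ is isomorphic to $2^{<\omega}$ for the prefix order. Call $P\subseteq\mathbb Q$ *dense* if it has at least two elements and, between any two of its elements, a third.

**Definition 1.1.**

- $\mathsf{RT}^2_2$: every 2-coloring of the pairs of integers has an infinite homogeneous set.
- $\mathsf{TT}^2_2$: every 2-coloring of the pairs of comparable binary strings has a homogeneous $S\cong2^{<\omega}$.
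- $\mathsf{TT}^1$: for every $k$, every $k$-coloring of $2^{<\omega}$ has a homogeneous $S\cong2^{<\omega}$.
- $\mathsf{ER}^1$: for every $k$, every $k$-coloring of $\mathbb Q$ has a dense homogeneous set.

Chubb, Hirst and McNicholl [6] placed $\mathsf{TT}^2_2$ between $\mathsf{ACA}_0$ and $\mathsf{RT}^2_2$. Patey [13] proved that $\mathsf{RT}^2_2+\mathsf{WKL}$ does not imply $\mathsf{TT}^2_2$. Dzhafarov and Patey [8] proved that $\mathsf{TT}^2_2$ does not imply $\mathsf{ACA}_0$, and extended Patey's separation to the Erdős–Rado theorem on pairs of rationals. These separations use $\omega$-models.

The principles $\mathsf{TT}^1$ and $\mathsf{ER}^1$ follow from $\Sigma^0_2$-induction, so they hold in every $\omega$-model. Neither follows from $\mathsf B\Sigma^0_2$, by Corduan, Groszek and Mileti [7] and by Frittaion and Patey [11]. Neither $\mathsf{RT}^2_2$ nor $\mathsf{TT}^1$ implies $\Sigma^0_2$-induction [4, 3].

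Chong, Wang and Yang [5] recorded as unknown whether $\mathsf{RT}^2_2$ implies $\mathsf{TT}^1$, and showed that their $\Pi^0_3$ consequences cannot decide the matter. By recent theorems of Hwang and of Patey (see [14]), both principles are $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$, so their $\Pi^1_1$ consequences coincide. We separate them nevertheless.

**Theorem 1.2 (Main result).** *$\mathsf{RT}^2_2$ does not imply $\mathsf{ER}^1$ over $\mathsf{RCA}_0$. In particular, it does not imply $\mathsf{TT}^1$.*

We have not been able to add $\mathsf{WKL}$ to this statement. Our second result retains $\mathsf{WKL}$, and contains the theorem of [13] by reducing the colors modulo 2.

**Theorem 1.3.** *There are an $\omega$-model of $\mathsf{RT}^2_2+\mathsf{WKL}$ and a computable coloring $c$ of the pairs $\sigma\prec\tau$ of binary strings, with values in $\omega$, such that:*

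1. *for each $\sigma$, the value $c(\sigma,\tau)$ is the same for all sufficiently long $\tau$;*
2. *$c$ takes every value on every $S\cong2^{<\omega}$ in the model.*

### 1.2. Separating principles in nonstandard models

We construct a coloring of $\mathbb Q$ by finite extensions, together with a cut in a nonstandard model of arithmetic. To defeat a dense set of color $\gamma$, it is enough to wait for two of its points $u<v$ and then stop using $\gamma$ on $[u,v)$.

The difficulty is to keep this freedom while solving instances of $\mathsf{RT}^2_2$, since a homogeneous set can freeze the colors on any given interval. Section 2 shows that the freedom need only be lost at a bounded number of points. A dense set eventually produces too many intervals for these points to meet them all. Sections 3 and 4 organize this observation so that it can be repeated, and Section 5 builds the models.

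The construction of a cut from finite objects of nonstandard rank follows the density method of Paris, as applied to $\mathsf{RT}^2_2$ by Bovykin and Weiermann [1] and by Patey and Yokoyama [15]. Here the finite objects branch, and the model contains a generic coloring. Spreading the diagonalization over many binary coordinates of one coloring goes back to [7]. Lemma 2.2 is a variant of a Ramsey theorem of Farah and Solecki [10], whose proof is also topological. Theorem 1.3 adapts the fairness method of [13].

### 1.3. Definitions and notation

*Rationals.* Fix a primitive recursive enumeration $q_0,q_1,\dots$ of $\mathbb Q$ without repetitions, and let $Q_t=\{q_n:n<t\}$. An *interval* is a set $[u,v)\subseteq\mathbb Q$ with $u<v$ rational. It is a *$t$-interval* if $u,v\in Q_t$.

The points $u_1<\dots<u_t$ of $Q_t$ divide $\mathbb Q$ into the *$t$-cells* $(-\infty,u_1),[u_1,u_2),\dots,[u_t,\infty)$. Let $X_t$ be the group of functions $\mathbb Q\to\mathbb F_2$ that are constant on each $t$-cell. Thus $|X_t|=2^{t+1}$ and $X_t\subseteq X_{t+1}$.

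*Strings.* From Section 3 on, a *string* is a finite sequence of *colors*, which are elements of $\mathbb F_2^K$ for a given $K$. We think of a string $s$ as giving the color $s(n)$ to $q_n$, and write $s(n)_\kappa$ for its $\kappa$th coordinate. The prefix order is $\preceq$.

An *enumeration* is a map $x\mapsto W_x$ from strings to finite sets such that $x\preceq y$ implies $W_x\subseteq W_y$. It is *rational* if $W_x\subseteq Q_{|x|}$ for all $x$.

**Lemma 1.4.** *$\mathsf{RCA}_0$ proves $\mathsf{TT}^2_2\to\mathsf{TT}^1\to\mathsf{ER}^1$.*

*Proof.* For the first implication, color a pair according to whether its members have the same color. A homogeneous tree has arbitrarily long chains, so it is homogeneous for equality.

For the second, let $\rho(\sigma)$ be the rational with binary expansion $0.\sigma1$. It suffices to find a dense subset of $\rho(S)$ whenever $S\cong2^{<\omega}$. By swapping successors, choose an isomorphism $g:2^{<\omega}\to S$ that preserves the left-to-right order of incomparable strings. The strings $w01$ with $w\in\{00,11\}^*$ form an antichain that is dense in this order. Its image under $\rho\circ g$ is as required. ∎

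## 2. Partitioning step functions

We use the following standard form of the Borsuk–Ulam theorem (see [9]).

**Lemma 2.1.** *Let $G=\mathbb F_2^k$ act on $(S^d)^k$ by the antipodal maps of the factors. If $d\ge n2^k$, then every continuous map $f:(S^d)^k\to\mathbb R^n$ is constant on some orbit.*

*Proof.* The map $x\mapsto(f(gx))_{g\in G}$, taken modulo the diagonal, is equivariant with values in a sum $V$ of $n(2^k-1)$ nontrivial characters. If it has no zero, the top Stiefel–Whitney class of the associated bundle over $(\mathbb{RP}^d)^k$ vanishes. But this class is a product of $\dim V\le d$ nonzero linear forms in $\mathbb F_2[x_1,\dots,x_k]/(x_1^{d+1},\dots,x_k^{d+1})$, and is therefore nonzero. ∎

The point of the next lemma is that $b$ does not depend on $t$.

**Lemma 2.2.** *For all $\ell$ and $n$ there is $b$ with the following property. For every $t\ge\ell$ and every $\chi:X_t\to n$, there are a map $\theta:X_\ell\to X_t$ and a set $E\subseteq\mathbb Q$ of size at most $b$ such that:*

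1. *$\chi\circ\theta$ is constant;*
2. *for every $t$-interval $I$ disjoint from $E$, there is $\varepsilon\in\mathbb F_2$ such that $\theta(g)=g+\varepsilon$ on $I$ for all $g\in X_\ell$.*

*Proof.* Let $k=\ell+1$, $d=n2^k$ and $S^d=\{y\in\mathbb R^{d+1}:\sum|y_i|=1\}$. Represent the $t$-cells inside each $\ell$-cell $C$, in order, by the consecutive unit segments of a real segment $J_C$.

A point $y\in S^d$ cuts $J_C$ into $d+1$ consecutive pieces, of lengths proportional to the $|y_i|$. Label the $i$th piece $1$ if $y_i<0$, and $0$ otherwise. Thus a point $x\in(S^d)^k$ labels all the segments $J_C$. Let $\mu_x$ be the law of the random element of $X_t$ that takes the value $1$ independently on each $t$-cell, with probability equal to the length of the part of its unit segment labelled $1$.

The measure $\mu_x$ depends continuously on $x$. If we identify $X_\ell$ with $\mathbb F_2^k$, then $\mu_{gx}$ is the translate of $\mu_x$ by $g$. By Lemma 2.1, there is $x$ such that the law of $\chi$ under $\mu_{gx}$ does not depend on $g$. Choose a color of positive probability, and let $\theta(g)$ be an element of that color in the support of $\mu_{gx}$.

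Put into $E$ one rational from each $t$-cell whose closed unit segment contains an endpoint of a piece. Then $|E|\le2(d+2)k$. A $t$-interval $I$ disjoint from $E$ is represented inside a single piece. If that piece has label $\varepsilon$, then $\mu_{gx}$ is concentrated on functions equal to $g+\varepsilon$ on $I$. ∎

## 3. Systems

We now define the finite objects that record our remaining freedom. Each application of Lemma 2.2 creates exceptional points, and a dense set needs time to escape them. We therefore reserve $r$ earlier periods for each choice. A coloring of pairs may force us to discard some periods, so we provide a separate choice for every way of placing them.

Fix integers $r,K\ge1$ and a nondecreasing function $L$ with $L(t)\ge2^t$. All functions from $\omega$ to $\omega$ in Sections 3 and 4 are nondecreasing, and those denoted by $m$, with any decoration, take values at least $2$.

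**Definition 3.1 (Address).** An *address* of width $M$ and dimension $D\ge1$ is a tuple $a=(a_1,\dots,a_D)\in\{0,\dots,M-1\}^D$. Addresses are ordered lexicographically.

The *$y$th region* of $a$ is the set of addresses $a'<a$ whose first difference with $a$ is at $y$. A *placement* for $a$ is a set $\{z_1<\dots<z_r\}\subseteq\{1,\dots,D\}$ such that $a_{z_i}\ne0$ for all $i$, so that all the corresponding regions are nonempty.

**Definition 3.2 (System).** Let $0\le j\le r$. A *$(0,D,j,m)$-system at $p$* is a set $\{s\}$ with $s\succ p$ and $|s|\ge L(|p|)+2$.

An *$(h+1,D,j,m)$-system at $p$* is a finite set $\mathcal A$ of strings, given with a one-player game of the following form. The game has a *width* $M\ge m(|p|)$, starts at position $p$, and goes through the addresses in order. At an address $a$ it has one *choice step* for each placement, in lexicographic order, and then one *block step*. The data of a step depend only on the step and on the current position $x$.

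- At a block step, we are given an $(h,D,j,m)$-system at some extension of $x$, called a *block*. The player moves to a maximal element of the block. The set $\mathcal A$ is the union of all the blocks.

- Consider the choice step for $\{z_1<\dots<z_r\}$. Let $\alpha_i$ be the length of the string at which the first block played in region $z_i$ starts. Let $\beta_i$ be the length of the position reached at the end of that region, and let $\beta_0=0$. We are given *options* $x_g\succeq x$ for $g\in X_{\beta_j}$, any two of which are equal or incomparable. The player moves to one of them.

At each choice step there must be a coordinate $\kappa$ and sets $E_i\subseteq\mathbb Q$ for $j<i\le r$, with $|E_i|\le L(\alpha_i)$, satisfying the following property.

> **(F)** Suppose that $\mathbb Q=I_j\supseteq I_{j+1}\supseteq\dots\supseteq I_r$, where for $i>j$ the set $I_i$ is a $\beta_i$-interval disjoint from $E_i$. Then there is $\varepsilon\in\mathbb F_2$ such that, for every $g$, every block $\mathcal B$ at address $a$ reachable from $x_g$, and every $s\in\mathcal B$,
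> $$s(n)_\kappa=g(q_n)+\varepsilon\quad\text{whenever } |p'|\le n<|s| \text{ and } q_n\in I_r,$$
> where $p'$ is the start of $\mathcal B$.

Distinct positions at the beginning of a given step are incomparable. Hence a position determines the blocks played before it, and $\alpha_i,\beta_i$ are well defined. They satisfy $\beta_{i-1}\le\alpha_i<\beta_i$.

Likewise, we may identify plays with the maximal elements $w$ of $\mathcal A$. Every $u\in\mathcal A$ with $u\preceq w$ lies in a unique block of that play, and so has an address. Every element of a system at $p$ has length at least $L(|p|)+2$.

We call the first parameter of a system its *height*. In a system of height $h+1$, a pair $u\prec v$ has *type* $(h+1,y)$ if the addresses of $u$ and $v$ first differ at $y$. If they lie in the same block, the pair keeps its type in that block.

**Lemma 3.3.** *For all $h,D,r$ there is $K$ such that, for all $m,L,p$, there is an $(h,D,r,m)$-system at $p$.*

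*Proof.* Reserve one coordinate for each pair consisting of a height $k\le h$ and an $r$-element subset of $\{1,\dots,D\}$. Build the games recursively, letting each block start at the current position.

At a choice step of height $k$, let $\kappa$ be the coordinate reserved for $k$ and the placement. Obtain $x_g$ by appending $\beta_r+1$ entries whose $\kappa$th coordinates list the values of $g$ on the cells. Throughout the block at this address, prescribe the $\kappa$th coordinate of the $n$th entry to be $g(q_n)$.

Prescriptions in force at the same time concern different coordinates, so all of them can be obeyed. Property (F) holds with $\varepsilon=0$. ∎

*Pruning.* We use three operations on systems.

- **(P1)** Lower $j$ to $j-1$ by discarding the options outside $X_{\beta_{j-1}}$ and putting $E_j=\emptyset$. The same can be done inside the blocks.

- **(P2)** Replace a block $\mathcal B$ by a system $\mathcal B'\subseteq\mathcal B$ starting at the same string or at an extension of it. For each maximal $w\in\mathcal B'$, choose a maximal $w^*\succeq w$ in $\mathcal B$, and continue the game from $w$ as it would continue from $w^*$.

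- **(P3)** Restrict to a grid. For nonempty $Y\subseteq\{1,\dots,D\}$, a *$(Y,M')$-grid* is a nonempty set of addresses in which each initial segment of length $y-1$ has $M'$ continuations if $y\in Y$, and one otherwise. Identify it, in order, with the addresses of width $M'$ and dimension $|Y|$. Make a fixed move at each step that does not belong to the new game, and absorb that move into the next retained step.

In (P3), new regions are contained in the corresponding old regions, so new placements are old placements. In both (P2) and (P3), the numbers $\alpha_i$ can only increase and the numbers $\beta_i$ can only decrease. After discarding the options outside the new $X_{\beta_j}$, property (F) therefore holds with the same sets $E_i$.

**Lemma 3.4.** *Let $Z\subseteq\{1,\dots,h\}$, and for $k\in Z$ let $Y_k\subseteq\{1,\dots,D\}$ have size $D'\ge1$. Every $(h,D,j,m)$-system $\mathcal A$ at $p$ contains a $(|Z|,D',j,m)$-system, at an extension of $p$, in which every pair has a type in $\mathcal A$ of the form $(k,y)$ with $k\in Z$ and $y\in Y_k$.*

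*Proof.* By induction on $h$. Apply the induction hypothesis to all blocks, using (P2). If $h\in Z$, restrict to a $(Y_h,M)$-grid, where $M$ is the width. Otherwise pass to a single block. ∎

In particular, all four parameters of a system can be lowered by passing to a subset.

*Diagonalization.* The next lemma will provide $\Sigma^0_1$-induction, and the one after it will defeat dense sets.

**Lemma 3.5.** *Let $\mathcal A$ be a system at $p$ of positive height and of width at least $|p|+2$. Let $W$ be an enumeration of subsets of $[0,|p|)$. Then some block $\mathcal B$ starts at a string $p'$ extending an element of $\mathcal A$, and satisfies $W_s=W_{p'}$ for all $s\in\mathcal B$.*

*Proof.* Otherwise we can play so that $W$ grows in every block after the first. It then grows at least $|p|+1$ times, which is impossible. ∎

Given a rational enumeration $P$, say that $s$ is *$b$-rich over $x$* if $|P_s|\ge b$ and $|P_s\cap[u,v]|\ge b$ for all $u<v$ in $P_x$.

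**Lemma 3.6.** *Let $\mathcal A$ be an $(h+1,D,j,m)$-system with $D\ge r$. Let $P$ be a rational enumeration and $\gamma$ a color. Then some block $\mathcal B$, starting at a string $p'$, has one of the following properties.*

1. *No $s\in\mathcal B$ is $(L(|p'|)+2)$-rich over $p'$.*
2. *There is an interval $I$ with endpoints in $P_{p'}$ such that $s(n)\ne\gamma$ whenever $s\in\mathcal B$, $|p'|\le n<|s|$ and $q_n\in I$.*

*Proof.* Suppose that no block has the first property. Richness passes to extensions, so in each block we can move to a maximal element that is rich in the stated sense. Play in this way up to the choice step for the placement $\{1,\dots,r\}$ at the address consisting of $r$ ones followed by zeros. Put $E_i=\emptyset$ for $1\le i\le j$.

Let $y_i$ be the position reached at the end of the first block of region $i$. Starting from $I_0=\mathbb Q$, we choose intervals $I_i\subseteq I_{i-1}$ with endpoints in $P_{y_i}$. By richness, $I_{i-1}$ contains $L(\alpha_i)+1$ disjoint intervals with endpoints in $P_{y_i}$. Let $I_i$ be one of them that misses $E_i$. It is a $\beta_i$-interval, since $|y_i|\le\beta_i$.

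Apply (F) to $\mathbb Q\supseteq I_{j+1}\supseteq\dots\supseteq I_r$, obtaining $\varepsilon$. Choose the constant function $g$ with $g+\varepsilon\ne\gamma_\kappa$, and move to $x_g$. The next block has the second property with $I=I_r$. ∎

## 4. A Ramsey theorem for systems

In this section we make an arbitrary coloring of pairs depend only on types. We begin with a well-known consequence of the finite Ramsey theorem.

**Lemma 4.1.** *For all $D,M',n$ there is $M$ with the following property. Given an $n$-coloring of the addresses of width $M$ and a 2-coloring of their pairs, there is a $(\{1,\dots,D\},M')$-grid on which the first coloring is constant and the second depends only on the place of the first difference.*

*Proof.* Color each $D$-element set by the color of the address that lists it increasingly. For $1\le y\le D$, color each set of size $2D-y+1$ by the color of the following pair of addresses. The first lists its $D$ least elements. The second lists its $y-1$ least elements and then its $D-y+1$ greatest.

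For large $M$, there is a large set homogeneous for all these colorings. Use it to label the nonroot nodes of the $M'$-ary tree of height $D$, increasingly in depth-first order. The label sequences along the branches form the required grid. ∎

A *reduct* of a system $\mathcal A$ is a system $\mathcal A'\subseteq\mathcal A$ with the same start, height and dimension, in which every pair has the same type as in $\mathcal A$. It comes with a map sending each maximal $w\in\mathcal A'$ to a maximal $w^*\succeq w$ in $\mathcal A$. A reduct of a reduct is a reduct, by composing these maps.

For the induction we need an auxiliary coloring, which may depend on the whole play.

**Theorem 4.2.** *Fix $r$ and $D$. For every $h$ and all functions $m',n$, there are functions $m,\Lambda$ such that the following holds for all $K$, all $L\ge\Lambda$ and all $j$ with $2^h\le j\le r$.*

*Let $\mathcal A$ be an $(h,D,j,m)$-system at $p$. Let $c$ be a 2-coloring of the pairs $u\prec v$ in $\mathcal A$. Let $d$ assign one of $n(|p|)$ colors to each pair $u\preceq w$ in $\mathcal A$ with $w$ maximal. Then $\mathcal A$ has a reduct, which is an $(h,D,j-2^h,m')$-system, on which $d(u,w^*)$ is constant and $c(u,v)$ depends only on the type of $(u,v)$.*

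The case $h=0$ is trivial. Assume the theorem for $h$. The inductive step consists of two applications of the next lemma.

**Lemma 4.3.** *For all functions $M,m_1,n_1$ there are functions $m_0,\Lambda_0$ such that the following holds for $L\ge\Lambda_0$ and $2^h\le j\le r$.*

*Let $\mathcal A$ be an $(h+1,D,j,2)$-system at $p$, of width exactly $M(|p|)$, whose blocks are $(h,D,j,m_0)$-systems. Let $c,d$ be as above, with $n_1(|p|)$ colors for $d$. Let $e$ color the maximal elements with $n_1(|p|)$ colors.*

*Then $\mathcal A$ has a reduct with the same addresses and with parameter $j-2^h$, whose blocks are $(h,D,j-2^h,m_1)$-systems, such that:*

1. *$e(w^*)$ is constant;*
2. *along each play $w$ of the reduct, $d(u,w^*)$ depends only on the address of $u$, and $c(u,v)$ depends only on the addresses of $u,v$ and on their type.*

*Proof.* Say that a quantity is *bounded in $t$*, where $t\ge|p|$, if it is at most a function of $t$ depending only on $r,D,M,n_1$. The number of steps in the game is bounded in $|p|$.

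We prune the game from its last step to its first. Let $x$ be a position of the original game, at the beginning of a step or at the end of the game. The *past* of $x$ is the set of elements of $\mathcal A$ that are prefixes of $x$. A *continuation* of $x$ is a play from $x$ in the part of the game already pruned. In a pruned block, we follow a move to a maximal element $y$ by the move to $y^*$. Thus a continuation ends at a maximal element $w$ of $\mathcal A$.

The *trace* of a continuation at $x$ consists of $e(w)$ and of one entry for each $u$ in the past of $x$. This entry records $d(u,w)$ and, for each block still to be played, the color $c(u,v)$ for the retained elements $v\preceq w$ of that block. Restrictions of a trace to subsets of the past always keep the value $e(w)$.

We maintain four properties.

- **(a)** The color $c(u,v)$ just mentioned does not depend on $v$ within the block, so traces are well defined.
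- **(b)** All continuations of $x$ have the same value of $e$.
- **(c)** Suppose that $\nu$ steps remain, and that a block starting at a string of length $\alpha$ has been played before $x$. Then the traces at $x$ have at most $2^{(\alpha+1)\nu}$ different restrictions to the past elements in that block and in the earlier blocks.
- **(d)** Along each continuation of $x$, conclusion 2 holds for the retained elements of the blocks still to be played.

At the end of the game there is just one continuation, and these properties are immediate.

*Choice steps.* Put $\ell=\beta_{j-1}$. Color each $g\in X_{\beta_j}$ by the set of restrictions of the traces at $x_g$ to the past elements of length at most $\ell$. There are at most $\ell$ such elements, and $\ell,|p|\le\alpha_j$. Hence the number of colors is bounded in $\alpha_j$.

Lemma 2.2 gives $\theta:X_\ell\to X_{\beta_j}$ and a set $E_j$ whose size is bounded in $\alpha_j$. We take $\Lambda_0$ above this bound, so that $|E_j|\le L(\alpha_j)$. The new options are $x_{\theta(g)}$ for $g\in X_\ell$. On any $\beta_j$-interval disjoint from $E_j$, we have $\theta(g)=g+\varepsilon'$ with $\varepsilon'$ independent of $g$. Therefore (F) holds with $j-1$ in place of $j$.

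Properties (a) and (d) are inherited. Property (b) holds because the new options have the same color. For (c), note that $\ell$ is either zero or the length of the position at the end of an earlier block. There are thus two cases.

- All the past elements considered in (c) have length at most $\ell$. Then all new options give the same set of restrictions, and their number does not increase.
- We have $\ell\le\alpha$. Then there are at most $2^{\alpha+1}$ new options, and the bound increases by at most this factor.

*Block steps.* Let the block $\mathcal B$ at $x$ start at a string of length $\alpha$. For $u\preceq y$ in $\mathcal B$ with $y$ maximal, let $d'(u,y)$ consist of:

- **(i)** the list of the colors $c(v,u)$, for $v$ in the past of $x$;
- **(ii)** the set of restrictions of the traces at $y$ to the past of $x$;
- **(iii)** the list of the entries for $u$ in all the traces at $y$, in an order depending only on $y$.

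By (c) applied to $\mathcal B$, the number of traces at $y$ is bounded in $\alpha$. The past of $x$ has at most $\alpha$ elements. Hence $d'$ takes at most $n'(\alpha)$ values, for a function $n'$ depending only on $r,D,M,n_1$.

Let $m_0$ be given by Theorem 4.2 for $h,m_1,n'$, and take $\Lambda_0$ also above the corresponding $\Lambda$. Replace $\mathcal B$ by a reduct on which $d'(u,y^*)$ is constant and $c$ depends only on types.

The constancy of (i) gives (a). By the constancy of (i) and (ii), the traces at $x$ are obtained by adding one fixed list of colors to the members of one fixed set of restricted traces. This gives (b) and (c). By the constancy of (iii), any two retained elements below a maximal element $y$ of the reduct have the same entry in every trace at $y^*$. They therefore have the same value of $d$, and the same color with each later block, along every continuation. Since $c$ depends only on types inside the reduct, (d) follows.

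Once the first step has been treated, (b) and (d) give the two conclusions. Finally, discard options as in (P1) and (P2), to obtain parameter $j-2^h$ throughout. Discarding options preserves both conclusions. ∎

*Proof of Theorem 4.2 for $h+1$.* Let $M(t)$ be given by Lemma 4.1 for $D$, $m'(t)$ and $n(t)2^{hD}$ colors.

A play satisfying conclusion 2 of Lemma 4.3 can be described by a *summary*. For each address, the summary records the value of $d$ and a function from types to colors that describes $c$ inside the block. For each pair of addresses, it records the color of $c$ between the two blocks. Choose $n_1\ge n$ so that $n_1(t)$ bounds the number of summaries for width $M(t)$ and $n(t)$ colors.

Lemma 4.3 for $M,m',n_1$ gives a function that we call $m_1$. The same lemma for $M,m_1,n_1$ gives a function $m_0$. Let $m=\max(M,m_0)$, and let $\Lambda$ be the maximum of the two functions $\Lambda_0$.

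Given $\mathcal A$, restrict it to width $M(|p|)$ by (P3). Apply Lemma 4.3 with $e$ constant, so that each play has a summary. Apply it again, with $e$ assigning to each play its summary. We obtain a reduct with parameter $j-2^{h+1}$, all of whose plays are described by one summary.

This summary colors the addresses with $n(|p|)2^{hD}$ colors and their pairs with two colors. Restrict to the grid given by Lemma 4.1. The result is the required reduct. ∎

**Corollary 4.4.** *For all $r,h,D,m'$ there are $m,\Lambda$ such that the following holds for $L\ge\Lambda$ and $4^h\le j\le r$. For every 2-coloring of the pairs $u\prec v$ in a $(2h,2D,j,m)$-system at $p$, there is a homogeneous subset which is an $(h,D,j-4^h,m')$-system at an extension of $p$.*

*Proof.* By Theorem 4.2, we may make the color depend only on the type $(k,y)$. For each $k\le2h$, some color is taken for at least $D$ values of $y$. The same color works for at least $h$ values of $k$. Apply Lemma 3.4. ∎

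## 5. Separating principles in reverse mathematics

### 5.1. The tree theorem for singletons

A *condition* is a pair $(p,\mathcal A)$, where $\mathcal A$ is a nonempty finite set of extensions of $p$, each of length at least $2^{|p|}$. A condition $(p',\mathcal A')$ *extends* it if $p\preceq p'$ and $\mathcal A'\subseteq\mathcal A$.

**Definition 5.1 (Rank).** Every condition has *rank $0$*. A condition $(p,\mathcal A)$ has *rank $R+1$* if each instance of each of the following tasks is achieved by some extension $(p',\mathcal A')$ of rank $R$.

- **(R1)** Given a 2-coloring of the pairs $u\prec v$ in $\mathcal A$, make $\mathcal A'$ homogeneous.

- **(R2)** Given an enumeration $W$ of subsets of $[0,|p|)$, make $p'$ extend an element of $\mathcal A$, with $W_s=W_{p'}$ for all $s\in\mathcal A'$.

- **(R3)** Given a rational enumeration $P$ and a color $\gamma$, achieve one of the following:
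  1. there are $x\preceq p'$ and $b\le\min\{|s|:s\in\mathcal A'\}$ such that no $s\in\mathcal A'$ is $b$-rich over $x$;
  2. there is an interval $I$ with endpoints in $P_{p'}$ such that $s(n)\ne\gamma$ whenever $s\in\mathcal A'$, $|p'|\le n<|s|$ and $q_n\in I$.

Only the values of the enumerations on prefixes of elements of $\mathcal A$ matter, so having rank $R$ is a decidable property. An extension that achieves a task still achieves it after any further extension.

**Lemma 5.2.** *For every $R$ there is $K$ such that, for every string $p$, some condition $(p,\mathcal A)$ has rank $R$.*

*Proof.* We may assume $R\ge1$. Put
$$h_0=j_0=0,\qquad h_{i+1}=2h_i+1,\qquad j_{i+1}=j_i+4^{h_i},\qquad r=j_R,\qquad D_i=2^ir.$$
Let $m_0(t)=t+2$. For $i<R$, let $m_{i+1}\ge m_i$ and $\Lambda_i$ be given by Corollary 4.4 for $r,h_i,D_i,m_i$. Take $L$ above $t\mapsto2^t$ and all the $\Lambda_i$.

By induction on $i\le R$, every $(h_i,D_i,j_i,m_i)$-system, together with its start, is a condition of rank $i$. Indeed, Corollary 4.4 achieves (R1), Lemma 3.5 achieves (R2), and Lemma 3.6 achieves (R3). In each case, (P1) and Lemma 3.4 let us lower the parameters as needed. Lemma 3.3 supplies the system for $i=R$. ∎

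*Proof of Theorem 1.2.* Let $\mathcal N$ be a countable nonstandard model of true arithmetic. By Lemma 5.2, there are in $\mathcal N$ a nonstandard $R$, a number $K$, and a condition $(p_0,\mathcal A_0)$ of rank $R$ with $|p_0|\ge2^K$.

*Requirements.* Consider a $\Sigma^0_1$ formula $\varphi(n)$ with a function variable $F$, number parameters from $\mathcal N$, and $\mathcal N$-finite set parameters. It determines an enumeration $W^\varphi$ in $\mathcal N$. Put $n\in W^\varphi_x$ if $n<|x|$ and $\varphi(n)$ has a witness below $|x|$ whose verification, with $x$ in place of $F$, reads only positions below $|x|$. Let $P^\varphi_x=\{q_n:n\in W^\varphi_x\}$.

We may also read $W^\varphi$ as enumerating the graph of a 2-coloring of pairs. Let $\mu_\varphi(x)$ be the largest $t\le|x|$ such that every pair $a<b\le t$ has received a value in $W^\varphi_x$. For $u\prec v$ with $\mu_\varphi(u)<\mu_\varphi(v)$, let $c_\varphi(u,v)$ be the least value that $W^\varphi_v$ gives to $(\mu_\varphi(u),\mu_\varphi(v))$. For other pairs, let $c_\varphi(u,v)=0$.

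*Construction.* There are only countably many formulas and colors. Choose successive extensions $(p_i,\mathcal A_i)$ of rank $R-i$, for $i\in\omega$, so that for each $\varphi$:

- (R1) is achieved for $c_\varphi$;
- (R2) is achieved for $W^\varphi\cap[0,|p_i|)$ at infinitely many stages $i$;
- (R3) is achieved for $P^\varphi$ and each color $\gamma$.

Let $J=\{n\in\mathcal N:n<|p_i|\text{ for some }i\}$ and $F=\bigcup_ip_i$.

By (R2), the cut $J$ is closed under exponentiation. Also by (R2), for each $i$ the elements of $\mathcal A_i$ that are initial segments of $F$ have lengths cofinal in $J$.

Let $\mathcal C$ consist of the intersections of $J$ with $\mathcal N$-finite sets. Let $\mathcal S$ consist of the sets that are $\Delta^0_1$-definable in $(J,F,\mathcal C)$. Every $\Sigma^0_1$ subset of this structure has the form $\bigcup_iW^\varphi_{p_i}$, since bounded formulas are absolute between $J$ and $\mathcal N$.

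*The model satisfies $\mathsf{RCA}_0$.* Fix $\varphi$ and $b\in J$. Take a stage $i$ with $b\le|p_i|$ at which (R2) is achieved for $\varphi$. Every later $p_{i'}$ lies between $p_{i+1}$ and an element of $\mathcal A_{i+1}$. Consequently
$$\{n<b:\varphi(n)\}=W^\varphi_{p_{i+1}}\cap[0,b),$$
which is $\mathcal N$-finite. Thus $(J,F,\mathcal C)$ satisfies $\Sigma^0_1$-induction. Its $\Delta^0_1$-definable sets then form a model $(J,\mathcal S)$ of $\mathsf{RCA}_0$ [16, Section IX.1].

*The model satisfies $\mathsf{RT}^2_2$.* Let $\varphi$ define the graph of a 2-coloring of pairs in $\mathcal S$, and let $\mathcal A_i$ be homogeneous for $c_\varphi$. Along $F$, the values enumerated by $W^\varphi$ are correct. The function $\mu_\varphi$ is nondecreasing along $F$, and it is unbounded by $\Sigma^0_1$-bounding. Therefore
$$\{\mu_\varphi(s):s\in\mathcal A_i,\ s\prec F\}$$
is an unbounded $\Sigma^0_1$ homogeneous set. It has an infinite subset in $\mathcal S$.

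*The model does not satisfy $\mathsf{ER}^1$.* Color $q_n$ by $F(n)$. This coloring belongs to $\mathcal S$ and has at most $2^K\in J$ colors. Suppose that $P\in\mathcal S$ is dense and homogeneous, with color $\gamma$. Let $\varphi$ define $\{n:q_n\in P\}$, and let $(p_i,\mathcal A_i)$ achieve (R3) for $P^\varphi$ and $\gamma$.

In the first outcome, we have $b\in J$, because some element of $\mathcal A_i$ is an initial segment of $F$. In $\mathsf{RCA}_0$, density provides a finite subset of $P$ with at least $b$ points, and with at least $b$ points between any two members of $P^\varphi_x$. By $\Sigma^0_1$-bounding, this subset is enumerated by an initial segment of $F$, and hence by some $s\in\mathcal A_i$. This $s$ is $b$-rich over $x$, a contradiction.

In the second outcome, $F(n)\ne\gamma$ for all $n\in J$ with $n\ge|p_i|$ and $q_n\in I$. Thus $P\cap I$ is finite. Since both endpoints of $I$ belong to $P$, this contradicts density.

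Hence $(J,\mathcal S)$ satisfies $\mathsf{RCA}_0+\mathsf{RT}^2_2+\neg\mathsf{ER}^1$. By Lemma 1.4, $\mathsf{TT}^1$ fails in it as well. ∎

### 5.2. Weak König's lemma

We now work in $\omega$-models, and colors are natural numbers.

A *demand* is a finite set $\delta$ of pairs $(I,i)$, where $i\in\omega$ and the intervals $I$ are pairwise disjoint. A coloring $A:\mathbb Q\to\omega$ *obeys $\delta$ at $n$* if $A(q_n)=i$ whenever $(I,i)\in\delta$ and $q_n\in I$. The demand is *$X$-good* if, for every $X$-computable function $h$, there is $t$ such that $A$ obeys $\delta$ at every $n\in[t,h(t)]$.

Fix a $\Delta^0_2$ coloring $A$ for which every demand is $\emptyset$-good. Such a coloring is built by finite extensions. At the stage for $\delta$ and $e$, with $A$ defined on $Q_t$, ask $\emptyset'$ whether $\Phi_e(t)$ halts. If it does, obey $\delta$ up to that value.

A *row of size $N$* is a color $i$ together with $N$ pairwise disjoint intervals. A demand *serves* the row if it contains $(I,i)$ for one of these intervals.

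**Definition 5.3 (Fairness).** A set $X$ is *fair* if for every $m$ there is $N$ such that any $m$ rows of size $N$ are served by a single $X$-good demand.

**Lemma 5.4.** *The empty set is fair. If $X$ is fair, then every $X$-computable dense set contains a point of every color.*

*Proof.* Given $m$ rows of size $m$, select an interval with least right endpoint. It meets at most one interval of each other row. Delete those intervals and the row just served, and repeat. This gives a demand serving all the rows, so $\emptyset$ is fair.

Suppose that $P\le_TX$ is dense and omits the color $i$. For any $N$, form a row of color $i$ from $N$ disjoint intervals with endpoints in $P$. Compute $h(t)$ so that each of these intervals contains some $q_n\in P$ with $t\le n\le h(t)$. This function shows that no demand serving the row is $X$-good. ∎

**Lemma 5.5.** *If $X$ is fair, then every $X$-computable instance of $\mathsf{WKL}$ or $\mathsf{RT}^2_2$ has a solution $H$ such that $H\oplus X$ is fair.*

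*Proof.* By the relativized hyperimmune-free basis theorem [12], there is a Turing ideal $\mathcal M\ni X$ satisfying $\mathsf{WKL}$ in which every function is majorized by an $X$-computable function. Every $X$-good demand is $Y$-good for all $Y\in\mathcal M$. This settles $\mathsf{WKL}$.

For $\mathsf{RT}^2_2$, the usual decomposition [2] reduces the problem to two steps, each relative to an arbitrary fair $X$. We must find a cohesive set for an $X$-computable sequence, and an infinite homogeneous set for an arbitrary partition $B_0\cup B_1=\omega$, preserving fairness each time.

*Cohesive sets.* Use Mathias conditions $(F,R)$ with $R\le_TX$. Given an $X$-good demand $\delta$ and a functional $\Phi$, let $h(t)$ be the first value found for $\Phi^{(F\cup E)\oplus X}(t)$ with $E\subseteq R$ finite. If $h$ is partial, the condition forces partiality. Otherwise, choose $t$ witnessing goodness for $h$, and extend by the corresponding $E$. Thus every $X$-good demand is $(G\oplus X)$-good for a sufficiently generic $G$, and such a $G$ is cohesive.

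*Partitions.* We may assume that $\mathcal M$ contains no infinite homogeneous set. Use conditions $(F_0,F_1,R)$, where $F_i\subseteq B_i$ is finite and $R\in\mathcal M$ is an infinite reservoir above $F_0\cup F_1$. Both generic sets $G_0,G_1$ are infinite. Fix an $X$-good demand $\delta$ and functionals $\Phi_0,\Phi_1$.

Suppose that for some $t$ there is a partition $R=Z_0\cup Z_1$ such that $\Phi_i^{(F_i\cup E)\oplus X}(t)$ diverges for both $i$ and all finite $E\subseteq Z_i$. Then there is such a partition in $\mathcal M$. Passing to an infinite part forces one of the functionals to be partial.

Otherwise, compactness gives $h\in\mathcal M$ such that, for every $t$ and every partition of $R$, one of these computations halts with value at most $h(t)$. Choose $t$ witnessing goodness for $h$. Apply this to the partition induced by $B_0,B_1$, and extend by the resulting $E$.

It follows that every $X$-good demand is $(G_i\oplus X)$-good for at least one $i$. Suppose that fairness fails for both $G_i\oplus X$, with witnesses $m_0$ and $m_1$. Take $N$ from the fairness of $X$ for $m_0+m_1$. For each $i$, choose $m_i$ rows of size $N$ that no $(G_i\oplus X)$-good demand serves. Some $X$-good demand serves all of these rows, which is a contradiction. ∎

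*Proof of Theorem 1.3.* Starting from $\emptyset$ and iterating Lemma 5.5, we obtain an $\omega$-model of $\mathsf{RT}^2_2+\mathsf{WKL}$ all of whose sets are fair. Let $(A_s)$ be a computable approximation to $A$, and put
$$c(\sigma,\tau)=A_{|\tau|}(\rho(\sigma)),$$
with $\rho$ as in the proof of Lemma 1.4. This coloring is computable and has the first property in the theorem.

If $S\cong2^{<\omega}$ belongs to the model, then $\rho(S)$ contains a dense set in the model. By Lemma 5.4, for every $i$ there is $\sigma\in S$ with $A(\rho(\sigma))=i$. Then $c(\sigma,\tau)=i$ for all sufficiently long $\tau\in S$ above $\sigma$. ∎

## 6. Questions

In Lemma 3.6, we choose an option after the dense set has enumerated the endpoints of an interval. A path supplied by weak König's lemma can depend on options that have not yet been chosen. This is where our method stops short of the following question.

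**Question 6.1.** Does $\mathsf{RT}^2_2+\mathsf{WKL}$ imply $\mathsf{TT}^1$ over $\mathsf{RCA}_0$?

Our construction also chooses its own first-order part.

**Question 6.2.** Can every countable model of $\mathsf{RCA}_0+\mathsf B\Sigma^0_2$ in which $\Sigma^0_2$-induction fails, and whose sets are all computable from one of them, be extended to a model of $\mathsf{RCA}_0+\mathsf{RT}^2_2+\neg\mathsf{TT}^1$ by adding only sets?
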